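\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\oG}{\overline G}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[On groups isospectral to $S_6(q)$, $O_7(q)$, and $O_8^+(q)$]{On finite groups isospectral to $S_6(q)$, $O_7(q)$, and $O_8^+(q)$: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are isospectral if they have the same element orders. Grechkoseeva, Vasil'ev and Zvezdina found all finite groups isospectral to $S_6(q)$, $O_7(q)$, or $O_8^+(q)$. We give a simpler proof of their theorem. Its main step, the exclusion of composition factors of Lie type in cross characteristic, is based on applying the Chinese remainder theorem to the consecutive element orders $(q^3\pm1)/2$.
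\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\omega(G)$ be its spectrum, that is, the set of element orders. Groups with equal spectra are called isospectral. Mazurov conjectured that a finite group isospectral to a simple classical group $L$ of large dimension is almost simple with socle $L$, and this was confirmed in \cite{Vas15, GV15}. The smaller dimensions took a long series of papers, which is surveyed in \cite{Survey} and was completed in \cite{GSV26}. For $S_6(q)$, $O_7(q)$, and $O_8^+(q)$, the final solution relies on the following result of Grechkoseeva, Vasil'ev and Zvezdina \cite{GVZ}, which we prove here in a simpler way.

\begin{theorem}\label{t:1}
Let $q$ be a power of a prime $p$ and $L\in\{S_6(q), O_7(q), O_8^+(q)\}$. Up to isomorphism, the finite groups isospectral to $L$ are exactly the following:
\begin{enumerate}
\item the groups $L\rtimes\langle\varphi\rangle$ with $\varphi$ a field automorphism of order $2^i$, $i\geq0$, if $p\neq 2,5$ and $L\neq O_7(3), O_8^+(3)$;
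\item $L$ alone, if $p=5$, or if $p=2$ and $q>2$;
\item $O_7(3)$ and $O_8^+(3)$, if $L$ is one of these two groups;
\item $S_6(2)$ and $O_8^+(2)$, if $L$ is one of these two groups.
\end{enumerate}
\end{theorem}

Earlier work, recalled at the end of Section~6, reduces Theorem~\ref{t:1} to the next statement, whose proof occupies the body of \cite{GVZ}.

\begin{theorem}\label{t:2}
Let $L$ be as in Theorem~\ref{t:1}, with $q>3$ odd. Then no finite group isospectral to $L$ has a composition factor of Lie type in characteristic different from $p$.
\end{theorem}

In \cite{GVZ}, the rank of such a factor $S$ is bounded by estimating exponents, and the remaining types and small fields are examined in turn. We start from a different observation. The element orders $A,B=(q^3\pm1)/2$ are consecutive integers. It turns out that $S$ has element orders $a\mid A$ and $b\mid B$ with $ab>2q^3$. By the Chinese remainder theorem, $a$ and $b$ determine $q^3$ (Lemma~\ref{l:crt}). Moreover, either both $a$ and $b$ come from a short list of maximal tori of $S$, or $A$ itself is on this list (Lemma~\ref{l:main}). So $q^3$ can be computed from $S$, and the value obtained is impossible. For example, if $a,b=(u^n\pm1)/2$, where $u$ is the order of the field of $S$, then $q^3=u^n$.

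As a result, the classical groups are handled by two lemmas covering all ranks. We need no estimates for their exponents, no tables of values of cyclotomic polynomials, no results on the equation $q^2+1=2r^l$, and no fixed-point theorems specific to exceptional groups. We also do without the nilpotency of the solvable radical \cite{GVZ, YGV} and the later general results of \cite{GV22, GP24}.

No result of \cite{GVZ} is used, but several of its ideas are kept: the use of the Hall--Higman theorem in parabolic subgroups (which also appears in \cite{Vas15}), the congruence in Lemma~\ref{l:out}, the treatment of $q=5$ through \cite{Zav09}, and the comparison of exponents, which we need only for the types $E_6^\pm$, $E_7$, $E_8$, and ${}^2F_4$.

\section{Preliminaries}

We write $\pi(m)$ for the set of primes dividing $m$, $(m)_r$ for the $r$-part of $m$, $e(r,x)$ for the multiplicative order of $x$ modulo an odd prime $r$, and $\Phi_i$ for the $i$th cyclotomic polynomial. For a group $G$, we put $\pi(G)=\pi(|G|)$ and denote the exponent by $\exp(G)$. Distinct primes $r$ and $s$ are \emph{adjacent} in $G$ if $rs\in\omega(G)$. We often use that $(x^i-1)_r=(i)_r(x-1)_r$ for an odd prime $r$ dividing $x-1$.

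\begin{lemma}[\cite{Zs}]\label{l:zs}
If $x\geq2$, $i\geq3$ and $(x,i)\neq(2,6)$, then $e(z,x)=i$ for some prime $z$.
\end{lemma}

\begin{lemma}[\cite{Vas05, VG09}; see {\cite[Lemma 2.2]{GV15}}]\label{l:str}
Let $G$ be a finite group isospectral to a simple group of Lie type other than $L_3(3)$, $U_3(3)$, $S_4(3)$, and let $K$ be its solvable radical. Then $\oG=G/K$ is almost simple. If $S$ is its socle, then $|K||\oG/S|$ is divisible by no odd prime nonadjacent to $2$ in $G$, and by at most one of any three pairwise nonadjacent primes of $\pi(G)$.
\end{lemma}

\begin{lemma}\label{l:adj}
\begin{enumerate}
\item Among any three primes dividing the order of a finite solvable group, some two are adjacent.
\item Let $K$ be a normal subgroup of a finite group $G$ and $s$ an odd prime. If $G/K$ has noncyclic Sylow $s$-subgroups, then $s$ is adjacent in $G$ to every $r\in\pi(K)\setminus\{s\}$.
\item Let $r$, $t$, $v$ be distinct primes, with $t$ odd and not a Fermat prime. Suppose that $T\rtimes\langle g\rangle$, where $T$ is a finite $v$-group and $|g|=t$, acts on a finite vector space $V$ of characteristic $r$, and $[T,g]$ acts nontrivially. Then $C_V(g)\neq0$.
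\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \cite[Theorem 1]{Hig} to a Hall subgroup. In (ii), by the Frattini argument, a noncyclic $s$-group normalizes a Sylow $r$-subgroup of $K$, and it cannot act fixed-point-freely. Item (iii) is a form of the Hall--Higman theorem, see \cite[Lemma 3.6]{Vas15}.
\end{proof}

Until the proof of Theorem~\ref{t:1}, $L$ is as in Theorem~\ref{t:2}. By \cite{But10}, $\omega(L)$ is the set of divisors of the numbers
$$(q^3\pm1)/2,\quad (q^2+1)(q\pm1)/2,\quad q^2-1,\quad p(q^2\pm1)/\kappa,$$
together with $9(q\pm1)/\kappa$ if $p=3$, with $25$ if $p=5$, and with $(q^4-1)/4$ if $L=O_8^+(q)$. Here $\kappa=1$ for $S_6(q)$ and $\kappa=2$ otherwise. Let $q\equiv\varepsilon\pmod4$ with $\varepsilon=\pm1$, and put
$$A=\frac{q^3+\varepsilon}2,\qquad B=\frac{q^3-\varepsilon}2,\qquad C=\frac{p(q^2+1)}2,$$
$$k_A=\frac{q^2-\varepsilon q+1}{(3,q+\varepsilon)},\qquad k_B=\frac{q^2+\varepsilon q+1}{(3,q-\varepsilon)}.$$
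Then $A$ is odd, $k_A\mid A$ and $k_B\mid B$. The primes dividing $k_Ak_B$ do not divide $q^2-1$ and are congruent to $1$ modulo $3$, so they are at least $7$ and are not Fermat primes. In particular, neither $A$ nor $B$ is a prime power.

\begin{lemma}\label{l:L}
\begin{enumerate}
\item The numbers $A$, $B$, $C$ are pairwise coprime, lie in $\omega(L)$, and $\pi(L)=\pi(ABC)$. An element of $\omega(L)$ not coprime to $k_A$ divides $A$, and one not coprime to $k_B$ divides $B$.
\item If $s\in\pi(k_AC)$, then $s(q+\varepsilon)/2\in\omega(L)$. If $s\in\pi(C/p)$ and $r\in\pi(AB)$ is odd, then $rps\notin\omega(L)$.
\item We have $(\exp(L))_r=(4AB)_r$ for all $r\in\pi(AB)$, and $(AB)_3\neq3$.
\item If $q\geq7$, then $k_A^2,k_B^2>q^3+1$ and $k_Ak_B>q^4/3>2q^3$. In particular, $k_A,k_B\geq19$. Also $A,B\geq171$, $\exp(L)<q^9$, and the elements of $\omega(L)$ are less than $q^4/2$.
\end{enumerate}
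\end{lemma}

\begin{proof}
The claims about $L$ are read off from the spectrum, and if $3$ divides $q^6-1$, then so does $9$. We have $3k_Ak_B\geq q^4+q^2+1$. The inequalities $k_A^2,k_B^2>q^3+1$ follow from $q^2-q+1>9(q+1)$ if $q\geq11$. For $q=7$ and $9$, the pair $(k_A,k_B)$ is $(19,43)$ and $(73,91)$.
\end{proof}

We call $\{a,b\}$ an \emph{admissible pair} if $k_A\mid a\mid A$ and $k_B\mid b\mid B$.

\begin{lemma}\label{l:crt}
Let $q\geq7$ and let $\{m,m'\}$ be an admissible pair.
\begin{enumerate}
\item If $m\mid\theta-1$, $m'\mid\theta+1$ and $0<\theta\leq mm'/2$, then $\theta=q^3$.
\item If $|cm-c'm'|=1$ for positive integers $c$, $c'$ with $4c<m'$, then $\{cm,c'm'\}=\{A,B\}$ and $q\geq2\min(c,c')-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) One of the coprime numbers $m$, $m'$ divides $q^3-1$ and the other divides $q^3+1$. Hence $q^3\equiv\pm\theta\pmod{mm'}$, and it remains to note that $q^3<k_Ak_B/2\leq mm'/2$.

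(ii) By (i), we have $cm+c'm'=q^3$, which is the first claim. The second holds because one of $A/k_A$ and $B/k_B$ is at most $(q+1)/2$.
\end{proof}

\section{Tori and automorphisms of groups of Lie type}

In this section $S$ is a simple group of Lie type, other than the Tits group, over a field of characteristic $v$ and order $u=v^f$. The sign $\tau=\pm$ distinguishes untwisted and twisted groups as usual. Put
$$d=|\Inndiag S:S|,\qquad \delta=(2,u-1),\qquad \alpha_i=(u^i-\tau^i)/(u-\tau).$$
For the Suzuki--Ree groups ${}^2B_2(u)$, ${}^2G_2(u)$, ${}^2F_4(u)$, write $u=v\lambda^2$ and $m_\pm=u\pm v\lambda+1$. We say that $r\in\pi(S)$ is \emph{regular} if $r\nmid 2vd$ and $rv\notin\omega(S)$.

\begin{table}[ht]
\caption{Maximal element orders divisible by a regular prime}\label{tab:tori}
\small
$\begin{array}{|l|l|}
\hline
L_n^\tau(u)& \alpha_n/d,\quad (u-\tau)\alpha_{n-1}/d\\
S_{2n}(u),\ O_{2n+1}(u)& (u^n+1)/\delta,\quad (u^n-1)/\delta\ \text{ for odd }n\\
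O_{2n}^+(u),\ n\text{ even}& (u^{n-1}\pm1)/\delta\\
O_{2n}^-(u),\ n\text{ even}& (u^n+1)/\delta,\quad (u^{n-1}\pm1)(u\mp1)/\delta\\
O_{2n}^\tau(u),\ n\text{ odd}& (u^n-\tau)/d,\quad (u^{n-1}+1)(u+\tau)/d\\
\hline
G_2(u)& u^2\pm u+1\\
{}^3D_4(u)& u^4-u^2+1\\
F_4(u)& u^4+1,\quad u^4-u^2+1\\
E_6^\tau(u)& \Phi_8(u)(u^2-1)/d,\quad \Phi_9(\tau u)/d,\quad \Phi_{12}(u)\Phi_3(\tau u)/d\\
E_7(u)& \Phi_7(\pm u)(u\mp1)/d,\quad \Phi_9(\pm u)(u\mp1)/d\\
E_8(u)& \Phi_{15}(u),\quad \Phi_{20}(u),\quad \Phi_{24}(u),\quad \Phi_{30}(u)\\
{}^2B_2(u)& u-1,\quad m_\pm\\
{}^2G_2(u)& u-1,\quad (u+1)/2,\quad m_\pm\\
{}^2F_4(u)& u^2-u+1,\quad u^2+u+1\pm2\lambda(u+1)\\
\hline
\end{array}$
\end{table}

The next lemma collects standard facts. The primes nonadjacent to $v$ are listed in \cite[Section 3]{VV05} (see also \cite{VV11}). The element orders are taken from \cite{But08, But10} for classical groups and from the description of maximal tori \cite{DF, VV05} for exceptional ones. For centralizers of semisimple elements and for Sylow subgroups, see \cite[Sections 4.2 and 4.10]{GLS}.

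\begin{lemma}\label{l:reg}
The numbers in Table~\ref{tab:tori} lie in $\omega(S)$. Let $r\in\pi(S)\setminus\{2,v\}$.
\begin{enumerate}
\item Let $r$ be regular and $j=e(r,u)$. Then the Sylow $r$-subgroups of $S$ are cyclic of order $(u^j-1)_r$. The centralizer in $S$ of an element of order $r$ is abelian, and its exponent is a number in Table~\ref{tab:tori}. If $S$ is not a Suzuki--Ree group, every prime $z\geq5$ with $e(z,u)=j$ is regular and divides the same number.
\item If $r$ divides a number in Table~\ref{tab:tori} and is not regular, then $rv\in\omega(S)$ and the Sylow $r$-subgroups of $S$ are noncyclic.
\item If $rv\in\omega(S)$, then $2r\in\omega(S)$ and $r$ divides the order of a proper parabolic subgroup. If, in addition, $S$ is not a Suzuki--Ree group, then some element of order $r$ centralizes a subgroup $SL_2(u)$ or $L_2(u)$.
\item If $S$ is not $L_2(u)$, $L_3^\tau(u)$, or a Suzuki--Ree group, then $v$ is adjacent in $S$ to all primes dividing $u^2-1$. In $L_3^\tau(u)$, it is adjacent to those dividing $(u-\tau)/d$. If $v$ is odd and $S\neq L_2(u)$, then $2v\in\omega(S)$.
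\end{enumerate}
\end{lemma}

By (iv), a prime $r\geq5$ in $\pi(S)\setminus\{v\}$ is regular exactly when $rv\notin\omega(S)$. The first part of the following lemma is the usual Shintani descent (cf.\ \cite[Lemma 2.8]{Gr16}).

\begin{lemma}\label{l:field}
Let $h\in\Aut S$ have order $l$ modulo $S$. Suppose that $(l,6d)=1$ or $S$ is a Suzuki--Ree group. Then $l\mid f$ and the following holds.
\begin{enumerate}
\item $|h^l|\in\omega(\Inndiag S_0)$, where $S_0$ is the group of the same type as $S$ over the field of order $u_0=u^{1/l}$.
\item If $S$ is not a Suzuki--Ree group and $|h|$ is divisible by a regular prime $z$ with $e(z,v)=f\cdot e(z,u)$, then $h\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the structure of $\Out S$ \cite[Theorem 2.5.12]{GLS}, $h$ is the product of an element of $\Inndiag S$ and a field automorphism of order $l$, and $l\mid f$.

(i) Let $\Inndiag S_0$ and $\Inndiag S$ be the fixed-point groups of Steinberg endomorphisms $F$ and $F^l$ of an adjoint algebraic group. Changing the generator of $\langle h\rangle$, we may assume that $h=gF$ with $g\in\Inndiag S$. By the Lang--Steinberg theorem, $g=x^{-1}F(x)$ for some $x$. Then $h^l=x^{-1}F^l(x)$ is conjugate to $F^l(x)x^{-1}$, which is fixed by $F$.

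(ii) Let $j=e(z,u)$. Since $z>f\geq l$, we have $z\in\pi(S_0)$ by (i), and $e(z,u_0)=jl$. However, for the values of $j$ arising from regular primes in Table~\ref{tab:tori}, the order polynomial of $S$ has no factor $\Phi_{ji}$ with $i\geq5$ odd. Hence $l=1$.
\end{proof}

\begin{lemma}\label{l:exp}
The exponents of $E_6^\tau(u)$, $E_7(u)$, $E_8(u)$, and ${}^2F_4(u)$ exceed $u^{26}$, $u^{41}$, $u^{48}$, and $12u^9$ respectively.
\end{lemma}

\begin{proof}
Let $N=(u^{12}-1)(u^4+1)\Phi_5(\tau u)\Phi_9(\tau u)$, so that $N>u^{26}/2$. The group $E_6^\tau(u)$ contains the quotient of $SL_6^\tau(u)$ by a central subgroup of order $d$. This subgroup and Table~\ref{tab:tori} show that the exponent is divisible by $N/(6,N)$. A regular unipotent element has order at least $13$ \cite[Proposition 0.5]{Tes}, and the first bound follows.

The group $E_7(u)$ has a section $E_6(u)$, and its exponent gains the coprime factors $\Phi_7(u^2)/(7,u^2-1)>u^{11}$ and $\Phi_{18}(u)/(3,u+1)>u^4$. Passing to $E_8(u)$, we gain $\Phi_{24}(u)>u^7$. Finally, the exponent of ${}^2F_4(u)$, where $u\geq8$, is divisible by the pairwise coprime numbers $16$, $u^6+1$, $u^2-1$, and $(u^2-u+1)/3$.
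\end{proof}

\section{Restrictions on a counterexample}

Suppose that $G$ is a counterexample to Theorem~\ref{t:2}. In the notation of Lemma~\ref{l:str}, $S$ is a group of Lie type over a field of order $u=v^f$, where $v\neq p$. Adjacency is taken in $G$ unless stated otherwise. By Lemmas~\ref{l:str} and~\ref{l:L}(i),
\begin{equation}\label{e:str}
|K||\oG/S|\text{ is coprime to }k_A\text{ and to at least one of }k_B\text{ and }C.
\end{equation}
Note that an element of $\omega(G)$ coprime to $|K||\oG/S|$ lies in $\omega(S)$. In particular, $k_A\in\omega(S)$.

\begin{lemma}\label{l:hh}
Suppose that $t\in\pi(k_Ak_B)$ divides the order of a proper parabolic subgroup $P$ of $S$ and $t\nmid v|K|$. Then $t$ is adjacent to every $r\in\pi(K)\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $V$ be a chief factor of $G$ that lies in $K$ and is an $r$-group. If $C_G(V)\not\leq K$, then $t$ divides $|C_G(V)|$, and we are done. Otherwise, let $U$ be the unipotent radical of $P$ and let $y\in P$ have order $t$. Since $C_P(U)\leq U$, we have $[U,y]\neq1$. A Hall $\{v,t\}$-subgroup of the preimage of $U\langle y\rangle$ in $G$ has the form $T\rtimes\langle g\rangle$, where $T$ is a $v$-group, $|g|=t$ and $[T,g]\not\leq K$. So Lemma~\ref{l:adj}(iii) applies.
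\end{proof}

\begin{lemma}\label{l:q5}
$q\geq7$.
\end{lemma}

\begin{proof}
Let $q=5$. Then $7\in\pi(S)\subseteq\{2,3,5,7,13,31\}$ and $14\notin\omega(S)$, while $\omega(S)$ contains $31$ or $65$ by \eqref{e:str}. By \cite[Table 1]{Zav09}, the candidates with an element of order $31$ or $65$ are $L_5(2)$, $L_6(2)$, $S_4(8)$, and $L_2(64)$, and the first three have elements of order $14$. If $S=L_2(64)$, then $31\in\pi(K)$, and Lemma~\ref{l:hh} makes $7$ adjacent to $31$, a contradiction.
\end{proof}

Thus $S$ has an element of odd order $k_A\geq19$. In particular, it is not the Tits group, and Section~3 applies.

\begin{lemma}\label{l:K}
If $(k_B,|K|)>1$, then $\pi(K)\subseteq\pi(B)$.
\end{lemma}

\begin{proof}
Let $t\in\pi(k_B)\cap\pi(K)$. By \eqref{e:str}, $C$ is coprime to $|K|$ and lies in $\omega(S)$. Assume that $r\in\pi(A)\cap\pi(K)$, so that $r$ and $t$ are nonadjacent. A Hall $\{r,t\}$-subgroup of $K$ has a nontrivial normal subgroup of prime power order. Hence, by Lemma~\ref{l:adj}(ii), a Sylow $s$-subgroup $P$ of $K$ is cyclic for some $s\in\{r,t\}$. Since $G=KN_G(P)$ and $\Aut P$ is abelian, the image of $C_G(P)$ in $\oG$ contains $S$. Then $sC\in\omega(G)$, contrary to Lemma~\ref{l:L}(ii).
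\end{proof}

\begin{lemma}\label{l:l2}
If $k_B\in\omega(S)$, then $S\neq L_2(u)$.
\end{lemma}

\begin{proof}
Otherwise two of the numbers $v$ and $(u\pm1)/\delta$ form an admissible pair. If this pair is $(u\pm1)/\delta$, then $u=q^3$ by Lemma~\ref{l:crt}(i). If it contains $v$, then Lemma~\ref{l:crt}(ii) with $m'=v$ and $c=2$ shows that $u\in\{A,B\}$. Both conclusions are false.
\end{proof}

\begin{lemma}\label{l:out}
Every prime dividing $k_A$ is regular, and $(k_B,|\oG/S|)=1$.
\end{lemma}

\begin{proof}
The primes dividing $k_A$ are nonadjacent to $2$. By Lemma~\ref{l:reg}, they are regular unless $S=L_2(u)$ and $k_A=v$. In that case $u<q^4<v^3$ by Lemma~\ref{l:L}(iv). So $\oG/S$ is a $2$-group, $A\notin\omega(\oG)$, and therefore $(A,|K|)>1$. Lemma~\ref{l:K} now gives $k_B\in\omega(S)$, which contradicts Lemma~\ref{l:l2}.

Assume that $t\in\pi(k_B)$ divides $|\oG/S|$. By the Frattini argument, $t\mid s-1$ for every prime $s\in\pi(S)\setminus\{t\}$ that is nonadjacent to $t$ and has cyclic Sylow subgroups in $S$. Hence $t\mid k_A-1$. Since $t\nmid q(q-\varepsilon)$, it follows that $3\mid A$, and so $3t\notin\omega(G)$. Then $t\nmid d$ by Lemma~\ref{l:reg}(iii, iv), and thus $\oG$ contains a field automorphism of order $t$. Its centralizer in $S$ has order divisible by $3$ unless $S={}^2B_2(u)$. But in that case $p\in\pi(S)$ by \eqref{e:str} and the Sylow $p$-subgroups of $S$ are cyclic, so $t\mid p-1$, a contradiction.
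\end{proof}

Let $a$ be the number in Table~\ref{tab:tori} divisible by $k_A$. Then $a\mid A$.

\begin{lemma}\label{l:main}
The number $k_B$ is coprime to $v|K|$ and lies in $\omega(S)$. Moreover, one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] All primes dividing $k_B$ are regular, and so $a$ forms an admissible pair with another number $b$ in Table~\ref{tab:tori}.
\item[\textup{(II)}] $A=a$, no prime dividing $A/k_A$ is regular, and $S$ is not a Suzuki--Ree group. All primes dividing $u(u^2-1)|K|$ divide $B$, and $u+1\mid B$ if $u$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:out}, the first claim and (I) hold unless there is $t\in\pi(k_B)$ of one of the following kinds:
\begin{enumerate}
\item[(a)] $t\in\pi(K)$;
\item[(b)] $(k_B,|K|)=1$ and $t=v$;
\item[(c)] $(k_B,|K|)=1$, $t\neq v$ and $tv\in\omega(S)$.
\end{enumerate}
Fix such a prime $t$. Then $\pi(K)\subseteq\pi(B)$. This follows from Lemma~\ref{l:K} in case (a) and from Lemma~\ref{l:hh} in case (c). In case (b), the Sylow $v$-subgroups of $S$ are noncyclic by Lemma~\ref{l:l2}, and we apply Lemma~\ref{l:adj}(ii). Thus $\oG$ has an element $h$ of order $A$. Let $l$ be its order modulo $S$.

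\emph{Step 1: if $S$ is not a Suzuki--Ree group, then no $r\in\pi(3d)$ divides both $A$ and $|\oG/S|$.} Such a prime $r$ would be odd and would divide $u(u^2-1)$. We claim that $\oG$ has noncyclic Sylow $r$-subgroups and $r$ is equal or adjacent to $v$. If $r\mid d$, this is true already in $S$, except for the adjacency when $S=L_3^\tau(u)$ and $(u-\tau)_3=3$. In that case $3\nmid f$, so $\oG$ contains $PGL_3^\tau(u)$, which has an element of order $3v$. If $r=3\nmid d$, then $\oG\setminus S$ contains a field, graph, or graph-field automorphism of order $3$ centralizing a nontrivial unipotent element, and the claim follows. Hence $r$ is adjacent to $t$ in each of the cases (a)--(c), by Lemmas~\ref{l:adj}(ii) and~\ref{l:reg}(iii). This contradicts $r\mid A$.

\emph{Step 2: $l=1$, and so $A=a$.} Assume that $l>1$. If $S$ is not a Suzuki--Ree group, then $(l,6d)=1$ by Step~1, so $f$ has a prime divisor greater than $3$. Let $j=e(s,u)$ for some $s\in\pi(k_A)$. By Lemma~\ref{l:zs}, there is a prime $z$ with $e(z,v)=fj$. It is regular and divides $a$, hence $|h|$, contrary to Lemma~\ref{l:field}(ii).

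For a Suzuki--Ree group, put $x=u^{2/l}$ in type ${}^2F_4$ and $x=u^{1/l}$ otherwise. The number $A/l=|h^l|$ is divisible by $k_A$ and so divides $a$. By Lemma~\ref{l:field}(i), it is the order of a semisimple element of $S_0$. Thus $19\leq A/l<4x$, while $A\geq a>x^l/2$. So $x\geq5$ and $x^{l-1}<8l$, which is false for $l\geq3$.

\emph{Step 3: no $r\in\pi(A/k_A)$ is regular.} Assume that $r$ is regular, and put $m=(q+\varepsilon)_r$. Then $m>(|\oG/S|)_r$. Indeed, for $r=3$ this follows from Step~1, as $3$ is not regular in a Suzuki--Ree group. For $r>3$ and $j=e(r,u)$, we have
$$m=(\exp(G))_r\geq(v^{fj}-1)_r>(f)_r=(|\Out S|)_r.$$
By Lemma~\ref{l:L}(ii), for each $s\in\pi(k_AC)$ there is a cyclic subgroup of order $sm$ in $\oG$, and its subgroup of order $r$ must lie in $S$. The subgroups of order $r$ in $S$ are conjugate. So the centralizer $X$ in $\oG$ of one of them has order divisible by all these primes $s$. Since $X\cap S$ is abelian, $X$ is solvable. Apply Lemma~\ref{l:adj}(i) to $X$ with the primes $p$, $s\in\pi(C/p)$, and a prime dividing $k_A$. We get $ps\in\omega(X)$, whence $rps\in\omega(G)$, contrary to Lemma~\ref{l:L}(ii).

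Now take $r\in\pi(A/k_A)$. By Steps 2 and 3 and Lemma~\ref{l:reg}(ii), $rv\in\omega(S)$ and the Sylow $r$-subgroups of $S$ are noncyclic. Since $r$ is nonadjacent to $t$, cases (a) and (b) are impossible, which proves the first claim. In a Suzuki--Ree group, we would have $r=3$ and $(a)_3=3$, contrary to Lemma~\ref{l:L}(iii). The rest of (II) follows from (c) and Lemma~\ref{l:reg}(iii).
\end{proof}

\section{The case of classical groups}

Below, (I) and (II) refer to the cases of Lemma~\ref{l:main}.

\begin{lemma}\label{l:lin}
$S\neq L_n^\tau(u)$.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{l:l2}, $n\geq3$. For $i\geq4$, let $z_i$ be a prime with $e(z_i,\tau u)=i$ and $e(z_i,v)=f\cdot e(z_i,u)$. By Lemma~\ref{l:zs}, it exists unless $i=6$ and $\tau u\in\{2,-4\}$, and it does not divide $|\Out S|=2df$. Note that $|\alpha_n-u\alpha_{n-1}|=1$. We first show that
\begin{equation}\label{e:lin}
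\{A,B\}=\{\alpha_n,\ u\alpha_{n-1}\}.
\end{equation}

In case (I), $k_Ak_B$ is coprime to $u-\tau$, so $\{\alpha_n/d,\alpha_{n-1}\}$ is an admissible pair. Also $4d<\alpha_{n-1}$: for $d\leq4$ this holds because $\alpha_{n-1}\geq19$, and otherwise $n\geq5$, $u\geq4$ and $\alpha_{n-1}\geq\alpha_4>4(u+1)$. So \eqref{e:lin} follows from Lemma~\ref{l:crt}(ii).

In case (II), $A=a$ is coprime to $u^2-1$, so $A=\alpha_n/d$ or $A=\alpha_{n-1}$. Accordingly, let $(j,j')$ be $(n,n-1)$ or $(n-1,n)$. Take $r\in\pi(A/k_A)$. Then $e(r,\tau u)$ is a proper divisor of $j$ greater than $2$. So $j\geq6$ is composite, and the regular prime $z=z_{j'}$ exists. If $z\mid C$, then $\oG$ has an element of order $rz$, and it lies in $S$ by Lemma~\ref{l:field}(ii). This is impossible, since $e(r,\tau u)\nmid j'$. As $z\nmid A$, we conclude that $z\mid B$, that is, $A\equiv\varepsilon\pmod z$. If $j=n-1$, then $z$ divides $\alpha_n=uA\pm1$ and hence $u^2-1$, which is false. So $j=n$ and $dA=\alpha_n\equiv\pm1\pmod z$, whence $d\equiv\pm1\pmod z$. But $z\equiv1\pmod{n-1}$ and $z\neq n$, so $z\geq2n-1>d+1$. Thus $d=1$ and $A=\alpha_n$. Both $B$ and $u\alpha_{n-1}$ are multiples of $z$ that differ from $A$ by $1$, so they are equal.

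By \eqref{e:lin}, one of $k_A$ and $k_B$ divides $\alpha_{n-1}$. Hence the element order $(u-\tau)\alpha_{n-1}/d$ divides $u\alpha_{n-1}$, and so $u-\tau=d$ divides $n$. Then $u-\tau\mid\alpha_n$. Since also $u+\tau\mid\alpha_n\alpha_{n-1}$, the number $AB=u\alpha_n\alpha_{n-1}$ is divisible by $3$, and therefore by $9$. If $n\leq6$ or $\tau u=2$, then $u\leq7$, and divisibility by $9$ forces $\tau u\equiv-1\pmod3$ and $n\equiv0,1\pmod6$. For $n\leq6$ this leaves only $n=6$ and $\tau u=2$, where $\alpha_n=63<171$. Thus $n\geq7$, and $n\neq8,9$ if $\tau u\in\{2,-4\}$.

It follows that $z_{n-2}$ and $z_{n-3}$ exist. They do not divide $AB$, so they divide $C$ and are adjacent in $G$. They are not adjacent in $S$, since $(n-2)+(n-3)>n$. So one of them divides $|K|$. Let $i=n-1$ if $\tau=+$, and let $i$ be the even one of $n$ and $n-1$ if $\tau=-$. Some $t\in\pi(k_Ak_B)$ divides $\alpha_i$, and hence the order of a proper parabolic subgroup. By Lemma~\ref{l:hh}, $t$ is adjacent to a prime dividing $C$, a contradiction.
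\end{proof}

\begin{lemma}\label{l:so}
$S$ is none of the groups $S_{2n}(u)$, $O_{2n+1}(u)$ with $n\geq2$, and $O_{2n}^\pm(u)$ with $n\geq4$.
\end{lemma}

\begin{proof}
Assume the contrary. We first show that $\{A,B\}=\{M,M'\}$, where
\begin{equation}\label{e:so}
M=(u^j\pm1)/D,\qquad v\mid M',\qquad u=2\text{ if }v=2.
\end{equation}
Here $2\leq j\leq n$ and $D\mid\delta^2$, with $D=4$ only if $S=O_{2n}^\pm(u)$.

In case (II), $A=a$ is coprime to $u^2-1$, so Table~\ref{tab:tori} shows that $M=A$ has the required form. Also $v\mid B$. If $v=2$, then $B=u^j\pm2$ because $B$ is not a prime power, and $u+1\mid B$ yields $u=2$.

In case (I), $k_Ak_B$ is coprime to $u^2-1$. If $(u^j\pm1)/\delta$ is an admissible pair for some $j$, then $q^3=u^j$ by Lemma~\ref{l:crt}(i), which is false. So Table~\ref{tab:tori} shows that $S=O_{2n}^\pm(u)$. It also shows that the pairs $(k_A,A)$ and $(k_B,B)$ can be labelled as $(k,M)$ and $(k',M')$ so that
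$$k\mid N\mid\delta^2M,\qquad k'\mid N'\mid\delta M',\qquad\text{where } N=u^n\pm1,\ N'=u^{n-1}\pm1$$
with independent signs. Write $N=uN'+\sigma D$, where $\sigma=\pm1$ and $D\in\{u-1,u+1\}$, and put $c=\delta^2M/N$. Since $M=M'\pm1$, we have $cD\equiv\pm\delta^2\pmod{N'}$. By Lemma~\ref{l:L}(iv), the inequality $N'\geq\delta k'$ gives $N'\geq19\delta$ and $2\delta^2M<N'^2$. Also $N/D\geq2N'/3-1>3N'/5$. Therefore
$$cD<5N'/6<N'-\delta^2,$$
and so $cD=\delta^2$. Thus $M=N/D$, and $u=2$ if $v=2$. The number $M-\sigma=uN'/D$ is divisible by $k'$, so it equals $M'$. This proves \eqref{e:so}.

Now $DM'=u^j+\gamma$, where $\gamma=\pm1\pm D$ is divisible by $v$. Since $M'$ is not a prime power, $\gamma\neq0$. So $|\gamma|=v\in\{2,3,5\}$ and $(AB)_v=v$. By Lemma~\ref{l:L}(iii), either $v=5$ and $25\notin\omega(S)$, or $v=2$ and $16\notin\omega(S)$. In the first case $D=4$, so $n\geq4$. In the second, $2^n+1\geq171$, so $n\geq8$. In both cases $S$ has a unipotent element of the forbidden order.
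\end{proof}

\section{The case of exceptional groups}

\begin{lemma}\label{l:big}
$S\neq E_6^\pm(u), E_7(u), E_8(u), {}^2F_4(u)$.
\end{lemma}

\begin{proof}
Since $\exp(S)<q^9$, it suffices to show that $q^9$ is less than the bound of Lemma~\ref{l:exp}. Let $S$ be of type $E_n$, twisted or not. In case (II), $q^3\leq2a+1<4u^n$, so $q^9<u^{3n+6}$. In case (I), Table~\ref{tab:tori} shows that $k=\min(k_A,k_B)$ is at most $u^4+1$, $u^6+u^3+1$, or $u^8$ for $n=6$, $7$, or $8$. So $q^9<k^6$ is less than $u^{25}$, $u^{38}$, or $u^{48}$ respectively.

For ${}^2F_4(u)$, we are in case (I). Then $k_A$ and $k_B$ divide two of the three numbers $(u^2-u+1)/3$ and $u^2+u+1\pm2\lambda(u+1)$. So $q^4<3k_Ak_B<3u^4$, and $q^9<12u^9$.
\end{proof}

\begin{lemma}\label{l:small}
$S\neq G_2(u), {}^3D_4(u), F_4(u), {}^2B_2(u), {}^2G_2(u)$.
\end{lemma}

\begin{proof}
For these groups, every prime greater than $3$ that divides a number in Table~\ref{tab:tori} is regular. So (II) is impossible, and the table contains an admissible pair $\{m,m'\}$. Its members are coprime and their odd parts are at least $19$. This excludes ${}^3D_4(u)$ and the pair $\{u-1,(u+1)/2\}$ for ${}^2G_2(u)$.

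For $G_2(u)$, apply Lemma~\ref{l:crt}(i) with $\theta=u^3$. For the pair $\{m_+,m_-\}$, apply it with $\theta=\lambda(u-v+1)$, noting that $\theta\mp1=(\lambda\mp1)m_\pm$. In both cases $v$ divides $\theta=q^3$, a contradiction.

The remaining pairs are listed below, together with $c$ and $c'$ such that $|cm-c'm'|=1$ and $4c<m'$.
{\small
$$\begin{array}{|l|c|c|c|c|c|}
\hline
S&m&m'&c&c'&\text{upper bound for }cm+c'm'\\
\hline
F_4(u),\ u\geq3&u^4+1&u^4-u^2+1&u^2-1&u^2&2u^6\\
{}^2B_2(u),\ \lambda\geq4&u-1&m_\pm&\lambda&\lambda\mp1&4\lambda^3\\
{}^2G_2(u),\ \lambda\geq9&u-1&m_\pm&3\lambda\pm1&3\lambda\mp2&19\lambda^3\\
{}^2G_2(u),\ \lambda\geq9&(u+1)/2&m_\pm&2\lambda\pm2&\lambda&2(\lambda+1)(3\lambda^2+1)\\
\hline
\end{array}$$}%
By Lemma~\ref{l:crt}(ii), $cm+c'm'=q^3$ and $q\geq\max(7,\,2\min(c,c')-1)$. In every row, the cube of this maximum exceeds the last entry, a contradiction.
\end{proof}

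Lemmas~\ref{l:lin}, \ref{l:so}, \ref{l:big}, and~\ref{l:small} prove Theorem~\ref{t:2}.

\begin{proof}[Proof of Theorem~\ref{t:1}]
This deduction is the one given in \cite{GVZ}. The theorem is known for $q=2,3$ \cite{ST} and for even $q>2$ \cite{Sta12, VG15}. Let $q>3$ be odd, let $\omega(G)=\omega(L)$, and let $K$ and $S$ be as in Lemma~\ref{l:str}. By \cite[Theorems 1 and 2]{VGM}, $S$ is neither alternating nor sporadic. So, by Theorem~\ref{t:2}, it is of Lie type in characteristic $p$, and such a factor is isomorphic to $L$ by \cite[Theorem 2]{GV15}. No proper cover of $L$ is isospectral to $L$ \cite[Theorem 1.1]{Gr15}, so $K=1$ and $L\leq G\leq\Aut L$. By \cite[Theorem 1]{Gr16} and \cite[Theorem 1]{Gr18}, such a group $G$ is isospectral to $L$ if and only if it is as in (i) when $p\neq5$, and equals $L$ when $p=5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{But08} A.\,A. Buturlakin, Spectra of finite linear and unitary groups, \emph{Algebra Logic} \textbf{47} (2008), 91--99.

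\bibitem{But10} A.\,A. Buturlakin, Spectra of finite symplectic and orthogonal groups, \emph{Siberian Adv. Math.} \textbf{21} (2011), 176--210.

\bibitem{DF} D.\,I. Deriziotis, A.\,P. Fakiolas, The maximal tori in the finite Chevalley groups of type $E_6$, $E_7$ and $E_8$, \emph{Comm. Algebra} \textbf{19} (1991), 889--903.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups. Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Gr15} M.\,A. Grechkoseeva, On element orders in covers of finite simple groups of Lie type, \emph{J. Algebra Appl.} \textbf{14} (2015), 1550056.

\bibitem{Gr16} M.\,A. Grechkoseeva, On spectra of almost simple groups with symplectic or orthogonal socle, \emph{Siberian Math. J.} \textbf{57} (2016), 582--588.

\bibitem{Gr18} M.\,A. Grechkoseeva, On spectra of almost simple extensions of even-dimensional orthogonal groups, \emph{Siberian Math. J.} \textbf{59} (2018), 623--640.

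\bibitem{Survey} M.\,A. Grechkoseeva, V.\,D. Mazurov, W. Shi, A.\,V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, \emph{Commun. Math. Stat.} \textbf{11} (2023), 169--194.

\bibitem{GP24} M.\,A. Grechkoseeva, V.\,V. Panshin, On recognition of low-dimensional linear and unitary groups by spectrum, \emph{Siberian Math. J.} \textbf{65} (2024), 1074--1095.

\bibitem{GSV26} M.\,A. Grechkoseeva, A.\,M. Staroletov, A.\,V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754 (2026).

\bibitem{GV15} M.\,A. Grechkoseeva, A.\,V. Vasil'ev, On the structure of finite groups isospectral to finite simple groups, \emph{J. Group Theory} \textbf{18} (2015), 741--759; statements are numbered as in arXiv:1409.8086.

\bibitem{GV22} M.\,A. Grechkoseeva, A.\,V. Vasil'ev, On the prime graph of a finite group with unique nonabelian composition factor, \emph{Comm. Algebra} \textbf{50} (2022), 3447--3452.

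\bibitem{GVZ} M.\,A. Grechkoseeva, A.\,V. Vasil'ev, M.\,A. Zvezdina, Recognition of symplectic and orthogonal groups of small dimensions by spectrum, \emph{J. Algebra Appl.} \textbf{18} (2019), 1950230; arXiv:1806.07045.

\bibitem{Hig} G. Higman, Finite groups in which every element has prime power order, \emph{J. London Math. Soc.} \textbf{32} (1957), 335--342.

\bibitem{ST} W. Shi, C.\,Y. Tang, A characterization of some orthogonal groups, \emph{Progr. Natur. Sci.} \textbf{7} (1997), 155--162.

\bibitem{Sta12} A.\,M. Staroletov, On recognition by spectrum of the simple groups $B_3(q)$, $C_3(q)$, and $D_4(q)$, \emph{Siberian Math. J.} \textbf{53} (2012), 532--538.

\bibitem{Tes} D.\,M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \emph{J. Algebra} \textbf{177} (1995), 34--76.

\bibitem{Vas05} A.\,V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, \emph{Siberian Math. J.} \textbf{46} (2005), 396--404.

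\bibitem{Vas15} A.\,V. Vasil'ev, On finite groups isospectral to simple classical groups, \emph{J. Algebra} \textbf{423} (2015), 318--374.

\bibitem{VG09} A.\,V. Vasil'ev, I.\,B. Gorshkov, On recognition of finite simple groups with connected prime graph, \emph{Siberian Math. J.} \textbf{50} (2009), 233--238.

\bibitem{VG15} A.\,V. Vasil'ev, M.\,A. Grechkoseeva, Recognition by spectrum for simple classical groups in characteristic $2$, \emph{Siberian Math. J.} \textbf{56} (2015), 1009--1018.

\bibitem{VGM} A.\,V. Vasil'ev, M.\,A. Grechkoseeva, V.\,D. Mazurov, On finite groups isospectral to simple symplectic and orthogonal groups, \emph{Siberian Math. J.} \textbf{50} (2009), 965--981.

\bibitem{VV05} A.\,V. Vasil'ev, E.\,P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{44} (2005), 381--406.

\bibitem{VV11} A.\,V. Vasil'ev, E.\,P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{50} (2011), 291--322.

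\bibitem{YGV} N. Yang, M.\,A. Grechkoseeva, A.\,V. Vasil'ev, On the nilpotency of the solvable radical of a finite group isospectral to a simple group, \emph{J. Group Theory} \textbf{23} (2020), 447--470.

\bibitem{Zav09} A.\,V. Zavarnitsine, Finite simple groups with narrow prime spectrum, \emph{Sib. \`Elektron. Mat. Izv.} \textbf{6} (2009), 1--12.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
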